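\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\numberwithin{equation}{section}
\newcommand{\cA}{{\cal A}}\newcommand{\cD}{{\cal D}}
\newcommand{\cI}{{\cal I}}\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}\newcommand{\cT}{{\cal T}}
\newcommand{\cX}{{\cal X}}\newcommand{\cY}{{\cal Y}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\head}[1]{\vspace{0.4cm}{\bf #1.}\par}
\newcommand{\done}[1]{\par{\hfill This proves #1.}\vspace{0.4cm}}
\begin{document}

\title{Multi-phase deformations of the Whitham systems in the almost
linear case and their range of validity.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider slow modulations of $m$-phase waves in reversible
semilinear hyperbolic systems with a small non-linearity $\lambda$. We
construct a deformation of the Whitham system which is holomorphic in
$\lambda$ and in the amplitudes. We prove that its truncation describes
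exact solutions with prepared analytic data, with an error exponentially
small in a power of the modulation parameter $\epsilon$. For Diophantine
waves of exponent $\tau$ this holds on the whole Whitham time scale if
$\lambda$ and the spread of the wave vectors are at most
$c\,\epsilon^{(\tau+1)/(\tau+2)}$. For $\tau=m-1$ the resulting exponent
$m/(m+1)$ is sharp. For one phase no relation between $\lambda$ and
$\epsilon$ is needed. The results apply to the non-linear Klein-Gordon
equation.
\end{abstract}

\section{General scheme and small divisors.}

We will study oscillating solutions of the systems
\begin{equation}\label{syst}
\varphi_t+B(\nabla)\varphi+E\varphi=\lambda F(\varphi),\qquad
x\in\mathbb R^d,\quad \varphi\in\mathbb R^r .
\end{equation}
Here $B(k)=\sum k_jB_j$, the constant real matrices $B_j$ are symmetric,
$E$ is real and skew-symmetric, and $F$ is a real entire map. We assume
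that the system is reversible, i.e. that for some real symmetric $R$
\begin{equation}\label{rev}
R^2=1,\quad RB_j=B_jR,\quad RE=-ER,\quad F(R\varphi)=-RF(\varphi).
\end{equation}

In the Whitham method (\cite{Wh,Luke}) one puts $X=\epsilon x$,
$T=\epsilon t$ and $\varphi=U(S(X,T)/\epsilon,X,T)$, where
$U(\theta,X,T)$ is $2\pi$-periodic in $\theta^1,\dots,\theta^m$. With
$k^\alpha=\nabla S^\alpha$, $\omega^\alpha=S^\alpha_T$ and
$\cD=\partial_T+B(\nabla_X)$ this gives
\begin{equation}\label{two}
\sum_\alpha\big(\omega^\alpha+B(k^\alpha)\big)U_{\theta^\alpha}+EU
+\epsilon\cD U=\lambda F(U).
\end{equation}
The solvability conditions in the first order in $\epsilon$ form the
Whitham system. The higher orders add dispersive terms (\cite{AB}),
which were arranged in \cite{M1} into a series graded by the number of
derivatives. This series is called the deformation of the Whitham system.

The series of \cite{M1} is singular at $\lambda=0$. Developing an idea of
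A.C. Newell (\cite{New}), A.Ya. Maltsev gave in \cite{M2} a one-phase
deformation which is regular in this limit (see also \cite{M3}). That
construction is formal: its terms are not estimated or compared with
exact solutions. Its multi-phase version rests on a solvability
assumption which, as is noted in \cite{M2}, fails in general because of
resonances (\cite{DM}).

Rigorous error estimates for the Whitham system were obtained for waves
generated by a gauge symmetry, where no higher harmonics appear
(\cite{DS,BKS,HLS}), and for stable one-phase waves of
reaction-diffusion systems (\cite{MZ}). General multi-phase waves are
treated by weakly non-linear geometric optics, where
$\lambda=O(\epsilon)$ and $t=O(1/\epsilon)$ (\cite{JMR,CDS}). D. Lannes
and J. Rauch extended the validity of geometric optics to times
$c|\ln\epsilon|/\epsilon$ (\cite{LR}). For stronger non-linearity,
perturbations of size $\epsilon^K$ can destroy a WKB solution after
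logarithmically many non-linear times, unless a structural condition
holds (\cite{LT}). In this regime multi-phase solutions of the
non-linear Schr\"odinger equation were described in \cite{Car} for
amplitudes with disjoint supports.

We are going to construct the deformation for any $m$ under finitely many
non-resonance conditions on the linear system (Theorem 2.1). We then
estimate all its terms and compare it with exact solutions
(Theorem 3.1). For prepared analytic data the admissible number
$|\lambda|t$ of non-linear times is a power of $1/\epsilon$ instead of a
logarithm. No integrability, gauge symmetry or stability of the waves is
assumed. Finally, we show that this power cannot be increased in our
class of systems (Theorem 4.1).

Several tools are borrowed. The complex amplitudes follow E. Grenier
(\cite{Gr}). The use of an exponentially small discrepancy against
exponential growth of the error comes from analytic WKB theory
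(\cite{Ge,Th}). The harmonics are cut off as in N.N. Nekhoroshev's theory
(\cite{Nek}), and our norms are of Nagumo type (\cite{Wa}). The formal
elimination of fast variables is a slow manifold reduction, as in
\cite{BR}.

Let us now describe the waves to be modulated. Put $H(k)=B(k)-iE$. We
call a {\it carrier} a set of real pairs $(k_0^\alpha,\omega_0^\alpha)$,
$\alpha=1,\dots,m$, such that $-\omega_0^\alpha$ is a simple eigen-value
of the Hermitian matrix $H(k_0^\alpha)$. Since $RHR=\bar H$, the unit
eigen-vector $g_\alpha$ can be chosen with $Rg_\alpha=\bar g_\alpha$. The
group velocities $v_\alpha$ have the components
$\langle g_\alpha,B_jg_\alpha\rangle$.

For $n\in\mathbb Z^m$ we write $|n|=\sum|n_\alpha|$ and
$$L_n=i\big(n\cdot\omega_0+H(n\cdot k_0)\big).$$
The basis vectors of $\mathbb Z^m$ are denoted by $e_\alpha$. The set
$\cZ$ of admissible harmonics is $\mathbb Z^m$. If $F$ is odd, we may
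instead take for $\cZ$ the set of $n$ with odd $|n|$.

\head{Definition 1.1}
{\it The carrier is non-resonant up to order $M$, $1\le M\le\infty$, if
$L_n$ is invertible for $n\in\cZ$, $|n|\le M$, $n\ne\pm e_\alpha$, and
the numbers
$$\Gamma=\max\big(1,\sup\|G_n\|\big),\qquad
\Gamma'=\max\big(1,\sup\,(1+|n|)\|G_n\|\big)$$
are finite. Here $G_n=L_n^{-1}$, and the suprema are over $n\in\cZ$,
$|n|\le M$. For $n=\pm e_\alpha$ we invert $L_n$ on the orthogonal
complement of its kernel and put $G_n=0$ on the kernel.

The carrier is Diophantine with exponent $\tau\ge0$ if it is non-resonant
up to every finite order and $\|G_n\|\le C(1+|n|)^\tau$ on $\cZ$.}

\vspace{0.4cm}

Our main example is the equation
\begin{equation}\label{KG}
u_{tt}-\Delta u+u+\lambda f(u)=0
\end{equation}
with a real entire $f$, which we take odd if $d\ge2$. The case $d=1$,
$f=u^3$ is the example of \cite{M2}. For $d=1$ we put
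$\varphi=(u,u_t+u_x)$, $R={\rm diag}(1,-1)$. For $d\ge2$ we put
$\varphi=(u,u_t,\nabla u)$, $R={\rm diag}(1,-1,\dots,-1)$, and use the odd
harmonics. The matrix $H(k)$ has the simple eigen-values
$\pm\sqrt{1+|k|^2}$ and, for $d\ge2$, also the eigen-value $0$. We choose
$\omega_0^\alpha=\sqrt{1+|k_0^\alpha|^2}$.

\head{Lemma 1.1}
{\it For equation (\ref{KG}) every one-phase carrier is non-resonant up
to order $\infty$. If $m\ge2$ and $\tau>m-1$, then for almost all
$(k_0^1,\dots,k_0^m)$ the carrier is Diophantine with exponent $\tau$.}

\vspace{0.4cm}

Proof.

We omit the index $0$. The divisors are
$D^\pm_n=n\cdot\omega\pm\sqrt{1+|n\cdot k|^2}$ and, for $d\ge2$,
$n\cdot\omega$. For $m=1$ we have $D_n^+D_n^-=n^2-1$. So
$|D_n^\pm|\ge(n^2-1)/(2|n|\omega)$ for $|n|\ge2$, which gives the first
statement.

Let $m\ge2$. It is enough to work in a compact box on which the vectors
$k^\alpha$ are non-zero and distinct. Suppose that $|n|$ is large and
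$|D_n^\pm|\le1$ at some point. Then $|n\cdot\omega|\le|n\cdot k|+2$. As
$\omega^\alpha-|k^\alpha|\ge c$, at least two of the numbers $|n_\alpha|$
exceed $c|n|$. Now
$$\frac{\partial D_n^\pm}{\partial k^\alpha}=n_\alpha\left(
\frac{k^\alpha}{\omega^\alpha}\pm
\frac{n\cdot k}{\sqrt{1+|n\cdot k|^2}}\right)$$
and the vectors $k^\alpha/\omega^\alpha$ are distinct. Hence some partial
derivative of $D_n^\pm$ has modulus at least $c|n|$ at this point. The
last property also holds for $n\cdot\omega$.

Consider the set where a divisor has modulus at most $|n|^{-\tau}$ and a
given partial derivative has modulus at least $c|n|$. It is
semi-algebraic, of complexity independent of $n$. So it meets every line
parallel to the corresponding axis in a bounded number of intervals, each
of length at most $C|n|^{-\tau-1}$. Its measure is therefore at most
$C|n|^{-\tau-1}$, which is summable over $n$. By the Borel-Cantelli lemma,
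at almost every point the divisors exceed $|n|^{-\tau}$ in modulus for
all but finitely many $n$.

It remains to check that the divisors, which are real analytic, are not
identically zero. For $n\cdot\omega$, $n\ne0$, this is clear. Let
$D_n^+D_n^-\equiv0$. Putting $k=0$ we get $\sigma=\sum n_\alpha=\pm1$.
Varying one vector $k^\alpha$ and keeping the others zero we get
$n_\alpha(\sigma-n_\alpha)=0$ for every $\alpha$. Hence $n$ is one of the
vectors $\pm e_\alpha$.
\done{Lemma 1.1}

\section{Multi-phase deformation for almost linear systems.}

Let the carrier be non-resonant up to order $M$, and fix a bound $K\ge1$
for the amplitudes. The positive constants $c$, $C$ will depend only on
$B$, $E$, $F$, the carrier and $K$. In particular, they do not depend on
$M$.

We will use the following fixed point principle. A holomorphic map of the
open unit ball of a complex Banach space into the ball of radius $1/4$
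has a unique fixed point, which depends holomorphically on parameters.
Indeed, by the Cauchy inequality the map is a contraction of the closed
ball of radius $1/4$.

Let $\cA$ be the space of functions
$U=\sum_{n\in\cZ}U_ne^{in\cdot\theta}$ with the norm
$\|U\|=\sum e^{|n|}|U_n|$. This norm is submultiplicative. So $F$ is a
holomorphic map of $\cA$, and $F$ and $F'$ are bounded on bounded sets.

Let $P$ be the projector on the harmonics $|n|\le M$. Let $\cL$ be the
operator with symbol $L_n$, and $G$ the operator with symbol $G_n$ for
$|n|\le M$ and $0$ for $|n|>M$. Put
$$\iota(a,b)=\sum_\alpha\big(a_\alpha g_\alpha e^{i\theta^\alpha}
+b_\alpha\bar g_\alpha e^{-i\theta^\alpha}\big)$$
and let $\Pi$ be the $L^2$-orthogonal projector on the image of $\iota$.
Then $\Pi\cL=\cL\Pi=0$ and $G\cL=\cL G=P-\Pi$. Real waves correspond to
$b=\bar a$, but we treat $a$ and $b$ as independent.

For a small number $\beta>0$ we put $\mu=\beta/\Gamma'$, assume
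$|\lambda|<\beta\mu$, and write
\begin{equation}\label{scal}
k^\alpha=k_0^\alpha+\mu q^\alpha,\qquad
\omega^\alpha=\omega_0^\alpha+\mu(h^\alpha-v_\alpha\cdot q^\alpha),\qquad
w=(q,a,b).
\end{equation}
System (\ref{two}) with the harmonics $|n|>M$ removed becomes
\begin{equation}\label{cut}
(\cL+\cM)U+\epsilon\cD U=\lambda PF(U),\qquad
\cM=\mu\sum_\alpha\big(h^\alpha-v_\alpha\cdot q^\alpha+B(q^\alpha)\big)
\partial_{\theta^\alpha}.
\end{equation}
The removed part will be estimated in Section 3. On the polydisc
$|w|<K+3$, $|h|<1$ (we use the maximum norm for these variables) we have
\begin{equation}\label{small}
\|G\cM\|\le C\beta,\qquad \|\Pi\cM\|\le C\mu,\qquad
\mu\Gamma\le\beta,\qquad |\lambda|\Gamma\le\beta^2 .
\end{equation}

\head{Lemma 2.1}
{\it There is $\beta_0>0$, independent of $M$, such that for
$\beta\le\beta_0$ system (\ref{cut}) with $\epsilon=0$ has a family of
solutions
$$\Phi=\iota(a,b)+V(w,\lambda),\qquad h=h(w,\lambda),\qquad
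(P-\Pi)V=V,$$
holomorphic for $|w|<K+3$, $|\lambda|<\beta\mu$, with
$\|V\|+|h|\le C\beta$. The function $h$ depends on $a,b$ only through the
products $I_\alpha=a_\alpha b_\alpha$. The family is real for real $q$,
$\lambda$ and $b=\bar a$. In the variables $k,\omega$ it does not depend
on $\beta$.}

\vspace{0.4cm}

Proof.

Let us first regard $h$, $|h|<1$, as a parameter. The part of the system
orthogonal to the image of $\iota$ is
$$V=G\big[\lambda F(\iota+V)-\cM(\iota+V)\big].$$
By (\ref{small}) the right-hand side has norm at most $C\beta$ for
$\|V\|<1$. So there is a unique solution in this ball. It is holomorphic
and has norm at most $C\beta$. The remaining equations are
\begin{equation}\label{bif}
i\mu h^\alpha a_\alpha=\rho_\alpha,\qquad
-i\mu h^\alpha b_\alpha=\rho'_\alpha,\qquad\mbox{where}\quad
\iota(\rho,\rho')=\Pi\big[\lambda F(\Phi)-\cM V\big],
\end{equation}
and $|\rho|\le C\beta\mu$.

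By uniqueness, the shift $\theta\to\theta+\phi$ acts on $V$ as the
substitution $a_\alpha\to a_\alpha e^{i\phi_\alpha}$,
$b_\alpha\to b_\alpha e^{-i\phi_\alpha}$. This substitution therefore
multiplies $\rho_\alpha$ by $e^{i\phi_\alpha}$. From the Taylor series we
get $\rho_\alpha=i\mu a_\alpha\tilde h^\alpha(q,h,I,\lambda)$ with a
holomorphic $\tilde h$. The Schwarz lemma gives $|\tilde h|\le C\beta$.

The map $U(\theta)\to RU(-\theta)$ takes $\iota(a,b)$ to $\iota(b,a)$. By
(\ref{rev}) it anticommutes with $\cL$, $\cM$, $G$, $F$ and commutes with
$P$, $\Pi$. Uniqueness now gives
$\rho'_\alpha(a,b)=-\rho_\alpha(b,a)=-i\mu b_\alpha\tilde h^\alpha$. Thus
all $2m$ equations (\ref{bif}) follow from the $m$ equations
$h=\tilde h(q,h,I,\lambda)$, which we solve by the fixed point principle.
Reality and independence of $\beta$ follow from the uniqueness of the two
fixed points.
\done{Lemma 2.1}

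Together with (\ref{scal}), the Lemma defines the dispersion relation
$\omega=\omega(k,I,\lambda)$. We look for formal solutions of (\ref{cut})
in the form
\begin{equation}\label{norm}
U=\Phi(w)+\epsilon\Gamma Y,\qquad (P-\Pi)Y=Y,\qquad
\nabla S=k,\qquad S_T=\omega(k,I,\lambda).
\end{equation}
As in \cite{M1,M2}, an expression has degree $p$ if it is a polynomial in
the $X$-derivatives of $w$, with coefficients depending on $w$ and
$\lambda$, and every monomial contains $p$ differentiations.

\head{Theorem 2.1}
{\it For $\beta\le\beta_0$, with $\beta_0$ small enough, there are unique
expressions $A_{(p)}$, $\Psi_{(p)}$ of degree $p\ge1$ such that, for
formal series in $\epsilon$ of the form (\ref{norm}), system (\ref{cut})
is equivalent to
\begin{equation}\label{def}
k_T=\nabla\omega(k,I,\lambda),\qquad
(a,b)_T=\sum_{p\ge1}\epsilon^{p-1}A_{(p)},
\end{equation}
\begin{equation}\label{ser}
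U=\Phi+\sum_{p\ge1}\epsilon^p\Psi_{(p)} .
\end{equation}
Their coefficients are holomorphic for $|w|<K+2$, $|\lambda|<\beta\mu$.
In particular, they are regular at $\lambda=0$ and at zero amplitudes.}

\vspace{0.4cm}

Proof.

Let $\cT$ act as $\partial_T+v_\alpha\cdot\nabla$ on the components with
index $\alpha$, and put
$J=\int_0^1F'(\Phi+\sigma\epsilon\Gamma Y)\,d\sigma$. We subtract the
equation for $\Phi$ from (\ref{cut}), divide by $\epsilon$, and apply
$\Pi$ and $G$. We have $\Pi\cD\iota(a,b)=\iota(\cT a,\cT b)$ and
$\Pi V_T=\Pi Y_T=0$. Adding the relation $k_T=\nabla\omega$ we get the
equivalent system
\begin{align}
\cT q&=\nabla h(w),\label{eq}\\
\cT(a,b)&=\iota^{-1}\Pi\big[\Gamma(\lambda J-\cM)Y
-B(\nabla)(V+\epsilon\Gamma Y)\big],\label{ea}\\
Y&=G(\lambda J-\cM)Y-\Gamma^{-1}G\cD\Phi-\epsilon G\cD Y.\label{eY}
\end{align}

Let us eliminate $q_T$ from $\cD\Phi$ by (\ref{eq}) and put
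$\xi=(\cT(a,b),Y)$. For $\epsilon=0$ equations (\ref{ea}), (\ref{eY}) are
linear in $\xi$, with a right-hand side linear in $\nabla w$. By
(\ref{small}) their operator is
$$\begin{pmatrix}1&0\\ \Gamma^{-1}G\,\Phi_{(a,b)}&1\end{pmatrix}
+O(\beta).$$
The lower left entry is bounded by $C$ for $|w|<K+2$. So for small
$\beta$ the operator has an inverse holomorphic in $w$ and $\lambda$. The
system takes the form
$$\xi=\Xi_0\nabla w+\epsilon\,\Xi_1\cD Y
+\sum_{j\ge1}\epsilon^j\,\Xi'_j(Y,\dots,Y),$$
where $\Xi_0$, $\Xi_1$ are linear, $\Xi'_j$ is $(j+1)$-linear, and all of
them are holomorphic in $w$ and $\lambda$.

Suppose that $\xi$, and hence $w_T$, has been expressed modulo
$\epsilon^p$, with the coefficient of $\epsilon^j$ of degree $j+1$. We
substitute this in the right-hand side and eliminate the $T$-derivatives
by the expression for $w_T$. This gives $\xi$ modulo $\epsilon^{p+1}$,
with a new term of degree $p+1$. The recursion determines $A_{(p)}$ and
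$\Psi_{(p)}$ uniquely. It also shows, modulo every power of $\epsilon$,
that (\ref{eq})-(\ref{eY}) is equivalent to (\ref{def}) together with the
resulting formula for $Y$.
\done{Theorem 2.1}

We call (\ref{def}) the deformed Whitham system. Its main part is the
solvability condition for $\Psi_{(1)}$. Where $a_\alpha\ne0$ we can
include $\epsilon\arg a_\alpha$ in $S^\alpha$. The amplitudes then become
real and the dispersion relation is corrected, as in \cite{New,M2}. That
correction involves division by the amplitudes, which our normalization
avoids.

\section{The deformed system and exact solutions.}

We consider system (\ref{def}) with real $\lambda$ and the initial data
\begin{equation}\label{data}
S^\alpha(X,0)=k_0^\alpha\cdot X+\delta s_0^\alpha(X),\qquad
a(X,0)=a_0(X),\qquad b=\bar a\ \mbox{ for real } X.
\end{equation}
The functions $s_0$, $a_0$ are holomorphic for $|{\rm Im}\,X|<2$, the
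function $s_0$ is real for real $X$, and all components of $\nabla s_0$
and $a_0$ are bounded by $K$. Any other width of the strip is reduced to
this one by rescaling $\epsilon$. The number $\delta\ge0$ measures the
spread of the wave vectors. The amplitudes may vanish and need not decay.

Since (\ref{def}) is resolved with respect to the time derivatives, it
has at most one formal solution in powers of $\epsilon$ with holomorphic
coefficients and these data. We substitute this solution in (\ref{ser})
and expand again. The coefficients of $\epsilon^p$ are denoted by
$k_{[p]}$, $a_{[p]}$, $U_{[p]}$. If $S^N$ and $U^N$ are the Taylor
polynomials of degree $N$ in $\epsilon$, we put
$$\varphi_N(x,t)=U^N\big(S^N(\epsilon x,\epsilon t)/\epsilon,\
\epsilon x,\ \epsilon t\big).$$

To estimate these series up to a time $T_*\ge1$, let
$\bar v=\max_{|\xi|=1}\|B(\xi)\|$ and
$$\varrho(X,T)=1-|{\rm Im}\,X|-\bar v\,|{\rm Im}\,T|-\frac{|T|}{4T_*}.$$
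We consider polynomials $f=\sum_{p\le N}f_pz^p$ modulo $z^{N+1}$, where
$N\ge1$. Their coefficients are holomorphic in the convex domain
$\{\varrho>0\}\subset\mathbb C^{d+1}$, with values in a Banach space. The
norms
$$\|f\|_\cX=\sum_{p=0}^N\sup\varrho^p|f_p|,\qquad
\|f\|_\cY=\sum_{p=0}^N\frac1{p+1}\sup\varrho^{p+1/2}|f_p|$$
define Banach spaces $\cX$ and $\cY$. For a component with index $\alpha$
we put
$$\cI f(X,T)=T\int_0^1f\big(X-(1-\sigma)Tv_\alpha,\ \sigma T\big)\,
d\sigma,$$
so that $\cT\cI f=f$ and $\cI f|_{T=0}=0$. The symbol $\partial$ stands
for any first derivative in $X$ or $T$.

\head{Lemma 3.1}
{\it With $C$ independent of $N$ and $T_*$ we have
\begin{gather*}
\|fg\|_\cX\le\|f\|_\cX\|g\|_\cX,\qquad
\|fg\|_\cY\le\|f\|_\cX\|g\|_\cY,\\
\|zf\|_\cX\le N\|f\|_\cY,\qquad \|z\,\partial f\|_\cY\le CN\|f\|_\cY,\\
\|\cI f\|_\cX+\|\partial\cI f\|_\cY\le CT_*\|f\|_\cY .
\end{gather*}}

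Proof.

The first three inequalities follow from the definitions and
$\varrho\le1$. Let $|g|\le\varrho^{-\nu}$ with $\nu\ge1/2$. The function
$\varrho$ is Lipschitz, uniformly in $T_*$. The Cauchy inequality in a
disc of radius $c\varrho/(\nu+1)$ therefore gives
\begin{equation}\label{nag}
|\partial g|\le C(\nu+1)\varrho^{-\nu-1}.
\end{equation}
This proves the fourth inequality.

Since $|v_\alpha|\le\bar v$, on the path of integration the function
$\varrho$ is at least $\varrho(X,T)+(1-\sigma)|T|/(4T_*)$. Hence
$$|\cI g|\le4T_*\int_{\varrho(X,T)}^1y^{-\nu}\,dy .$$
This is at most $8T_*$ for $\nu=1/2$, and at most
$4T_*\varrho^{1-\nu}/(\nu-1)$ for $\nu>1$. With $\nu=p+1/2$ we get the
bound for $\cI f$. For $\nabla\cI f=\cI\nabla f$ we first use (\ref{nag})
and then integrate with $\nu=p+3/2$. The factor $p+3/2$ from the
differentiation is compensated by the factor $1/(p+1/2)$ from the
integration. Finally, $\partial_T\cI f=f-v_\alpha\cdot\nabla\cI f$.
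\done{Lemma 3.1}

\head{Theorem 3.1}
{\it There are positive constants $c_0$, $C$, $N_0$, depending only on
$B$, $E$, $F$, the carrier and $K$, with the following properties. Let
the carrier be non-resonant up to order $M$, let $N$ be an integer with
$N_0\le N\le M$, let $T_*\ge1$, $\epsilon>0$, and
\begin{equation}\label{cond}
(\delta+|\lambda|T_*)\,T_*\Gamma'+\epsilon NT_*\Gamma\le c_0 .
\end{equation}

1) The formal solution of (\ref{def}), (\ref{data}) exists on
$\mathbb R^d\times[0,T_*]$, and for all $p\ge1$
\begin{equation}\label{gev}
|k_{[p]}|+|a_{[p]}|+\|U_{[p]}\|\le C\,(CpT_*\Gamma)^p .
\end{equation}

2) Let $l=[d/2]+1$. Every solution of (\ref{syst}) with
$\|\varphi-\varphi_N\|_{C^l(\mathbb R^d)}\le e^{-N/2}$ at $t=0$ exists and
satisfies
\begin{equation}\label{err}
\sup_x|\varphi-\varphi_N|\le Ce^{-N/4}\qquad\mbox{for}\quad
0\le t\le t_*=\min\left(\frac{T_*}{\epsilon},\
\frac{c_0N}{|\lambda|},\ e^{c_0N}\right).
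\end{equation}}

Proof.

I) Let us first construct the series. We put $\beta=\eta/T_*$, where the
constant $\eta\le\min(\beta_0,1)$ is chosen below, and require
$c_0<\eta^2$. Then (\ref{cond}) gives $\delta\le\mu$ and
$|\lambda|<\beta\mu$, so the components of $w(X,0)$ are bounded by $K$.
In (\ref{eq})-(\ref{eY}) we substitute
$$\epsilon=\frac{\beta z}{N\Gamma}$$
and work modulo $z^{N+1}$. In this step $N$ may be any positive integer.

Let $w^f$ be the solution of $\cT w^f=0$ with the given data. Its
components are bounded by $K$ for $\varrho>0$, and its first derivatives
by $C$. We look for $w$ in the form
$$w=w^f+T_*^{-1}\cI\zeta,\qquad\zeta\in\cY.$$
By Lemma 3.1 there is a constant $\zeta_0$ such that for
$\|\zeta\|_\cY<\zeta_0$ all components of $w$ have $\cX$-norm at most
$K+1$, and $\|\partial w\|_\cY\le C$.

A holomorphic function bounded by $C_1$ for $|w|<K+2$ gives on such $w$
an element of $\cX$ of norm at most $CC_1$. This is seen by summing its
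Taylor series. Hence $\Phi$ and $\Phi_w$ have $\cX$-norms at most $C$,
while $V_w$, $h_w$, $G\cM$ and $\Gamma\Pi\cM$ have $\cX$-norms at most
$C\beta$.

Let $\|Y\|_\cY<Y_0$, where $\eta Y_0\le1$. By Lemma 3.1,
$$\|\epsilon\Gamma Y\|_\cX\le\beta Y_0\le1,\qquad
\|\epsilon\Gamma\,\partial Y\|_\cY\le C\beta Y_0,\qquad \|J\|_\cX\le C.$$
Let $\zeta'$ be $T_*$ times the right-hand side of (\ref{eq}),
(\ref{ea}), and let $Y'$ be the right-hand side of (\ref{eY}). The above
bounds give
$$\|\zeta'\|_\cY\le C_2\eta(1+Y_0),\qquad
\|Y'\|_\cY\le C_2+C_2\eta Y_0,$$
where $C_2$ does not depend on $\eta$ and $Y_0$. We take $Y_0=8C_2$, and
then $\eta$ so small that these bounds are below $\zeta_0/4$ and $Y_0/4$.
The map $(\zeta,Y)\to(\zeta',Y')$ is holomorphic, so it has a unique fixed
point. The fixed point solves (\ref{eq})-(\ref{eY}) modulo $z^{N+1}$. By
uniqueness it is real, with $b=\bar a$, at real points.

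The phase is given by
$$S^\alpha=k_0^\alpha\cdot X+\omega_0^\alpha T
+\delta s_0^\alpha(X-v_\alpha T)+\mu\,\cI h^\alpha(w).$$
As $\cI$ commutes with $\nabla$, it satisfies $\nabla S=k$ and
$S_T=\omega$. By the proof of Theorem 2.1 we have found the first $N+1$
coefficients of the formal solution, and they do not depend on $N$. The
polynomials $\nabla S^N$, $S_T^N$ and $U^N$ have $\cX$-norms at most $C$.
On $\mathbb R^d\times[0,T_*]$ we have $\varrho\ge3/4$. Taking $N=p$ and
returning from $z$ to $\epsilon$ we get (\ref{gev}).

II) Let us estimate the discrepancy. We now regard $z$ as a complex
number. For $|z|\le1/4$ and $\varrho\ge1/4$ the functions $\nabla S^N$,
$S^N_T$, $U^N$ are bounded by $C$. We substitute them in (\ref{cut}). For
$\varrho\ge1/2$ the discrepancy is bounded by $C$ in the norm
$\sum e^{|n|/2}|U_n|$. It is holomorphic in $z$ and divisible by
$z^{N+1}$.

The actual value of $z$ is $\epsilon NT_*\Gamma/\eta\le c_0/\eta$. If
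$c_0\le\eta/(4e)$, the Schwarz lemma bounds the discrepancy by $Ce^{-N}$.
In the same norm the removed term $\lambda(1-P)F(U^N)$ is at most
$Ce^{-M/2}\le Ce^{-N/2}$. The derivatives in $\theta$ are controlled by
the exponential weight, and those in $X$ by the Cauchy inequalities. The
operator $\nabla_x$ acts on the profiles as
$\sum\nabla S^{N,\alpha}\,\partial_{\theta^\alpha}+\epsilon\nabla_X$.
So for $0\le t\le T_*/\epsilon$ the function $\varphi_N$ is bounded in
$C^l(\mathbb R^d)$ and satisfies (\ref{syst}) with a discrepancy of
$C^l$-norm at most $Ce^{-N/2}$.

III) Fix $y\in\mathbb R^d$ and let ${\cal E}(t)$ be the $H^l$-norm of
$\varphi-\varphi_N$ in the ball $|x-y|\le1+\bar v(t_*-t)$. The matrices
$B_j$ are constant and symmetric, and $E$ is skew-symmetric. So the
linear part of (\ref{syst}) contributes only a non-positive boundary term
to the energy identity. On balls of radius at least $1$ the space $H^l$
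is an algebra embedded in $L^\infty$, with uniform constants. As long as
${\cal E}\le1$, we therefore have
$${\cal E}'\le C|\lambda|{\cal E}+C(1+t_*)^{d/2}e^{-N/2},\qquad
{\cal E}(0)\le C(1+t_*)^{d/2}e^{-N/2}.$$
The Gronwall inequality gives
$${\cal E}\le C(1+t_*)^{1+d/2}\,e^{C|\lambda|t_*-N/2}\le Ce^{-N/4}$$
if $c_0$ is small enough. For $N\ge N_0$ this is less than $1/2$, so the
assumption ${\cal E}\le1$ persists. Local existence in uniformly local
Sobolev spaces (\cite{Kato}) continues the solution up to $t_*$. Since
$y$ is arbitrary, we obtain (\ref{err}).
\done{Theorem 3.1}

By (\ref{gev}) and (\ref{cond}), $\|U^N-U_{[0]}\|\le C\epsilon T_*\Gamma$.
So, up to this error and that in (\ref{err}), the exact solution is the
wave $\Phi$ with phase $S^N/\epsilon$ and with parameters governed by the
main part of (\ref{def}).

For equation (\ref{KG}) with $d\ge2$ we must also respect the constraint
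${\bf p}=\nabla u$ on $\varphi=(u,u_t,{\bf p})$. For the formal series
the equations give
$$(\omega\cdot\partial_\theta+\epsilon\partial_T)
\big({\bf p}-(k\cdot\partial_\theta+\epsilon\nabla)u\big)=0 .$$
For odd $|n|\le M$ we have
$|n\cdot\omega_{[0]}|\ge(1+|n|)/\Gamma'-C\mu|n|>0$. Hence the constraint
holds in all orders. By the argument of step II, $\varphi_N$ satisfies it
up to $Ce^{-N}$ in $C^l$. We may thus replace ${\bf p}$ by $\nabla u$ in
the initial data, and the Theorem describes solutions of (\ref{KG})
itself.

In the following Corollaries $\epsilon$ is small and the initial data are
as in part 2 of the Theorem.

\head{Corollary 3.1}
{\it Let the carrier be Diophantine with exponent $\tau$, and take $M=N$.

1) For every $T_*\ge1$ there is $c>0$ such that for
$$\delta,\ |\lambda|\ \le\ c\,\epsilon^{(\tau+1)/(\tau+2)},\qquad
N=[\epsilon^{-1/(\tau+2)}]$$
the error is at most $C\exp(-\epsilon^{-1/(\tau+2)}/4)$ on the whole
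interval $0\le t\le T_*/\epsilon$.

2) For $\delta,|\lambda|\le\epsilon$ and $N=[\epsilon^{-1/(\tau+3)}]$ the
error is at most $C\exp(-\epsilon^{-1/(\tau+3)}/4)$ for
$0\le t\le c\,\epsilon^{-1-1/(\tau+3)}$.}

\vspace{0.4cm}

Proof.

We have $\Gamma\le CN^\tau$ and $\Gamma'\le CN^{\tau+1}$. So (\ref{cond})
holds if $(\delta+|\lambda|T_*+\epsilon)T_*N^{\tau+1}$ is small enough. In
the first case this follows from the choice of $c$ and $N$. In the second
case we take $T_*=cN$, and the expression is at most $3c^2$. In both
cases $|\lambda|T_*/\epsilon\le c_0N$ and $T_*/\epsilon\le e^{c_0N}$, so
$t_*=T_*/\epsilon$.
\done{Corollary 3.1}

By Lemma 1.1 this applies to almost every $m$-phase carrier of
(\ref{KG}), with any $\tau>m-1$. The first statement then allows
$\delta,|\lambda|\le\epsilon^\gamma$ for every $\gamma>m/(m+1)$. The
second concerns the weakly non-linear scaling. For our data it replaces
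the logarithmic gain of \cite{LR} by a power.

\head{Corollary 3.2}
{\it Let the carrier be non-resonant up to order $M=\infty$, as is every
one-phase carrier of (\ref{KG}). There are $c,c'>0$ such that for
$$1\le T_*\le\frac{c}{|\lambda|^{1/2}+\delta+\epsilon|\ln\epsilon|},
\qquad N=\left[\frac{c'}{\epsilon T_*}\right]$$
the error is at most $C\exp(-c'/(4\epsilon T_*))$ for
$0\le t\le T_*/\epsilon$.}

\vspace{0.4cm}

Proof.

Here $\Gamma$ and $\Gamma'$ are constants. We take $c'=c_0/(2\Gamma)$ and
then $c$ small. The inequalities $\delta T_*\le c$ and
$|\lambda|T_*^2\le c^2$ give (\ref{cond}) and
$|\lambda|T_*/\epsilon\le c_0N$. Also $N\ge c'|\ln\epsilon|/(2c)$, so that
$e^{c_0N}\ge\epsilon^{-2}\ge T_*/\epsilon$.
\done{Corollary 3.2}

Thus on the Whitham time scale the one-phase error is
$O(e^{-c/\epsilon})$, uniformly for $\lambda$ in a fixed neighborhood of
zero. For $\delta=|\lambda|^{1/2}\ge\epsilon|\ln\epsilon|$ the interval of
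validity grows to $c/(\epsilon|\lambda|^{1/2})$.

\section{The limit of validity in the multi-phase case.}

Let us show that the relation between $\lambda$ and $\epsilon$ in
Corollary 3.1 cannot be dropped. We take $m\ge2$, $d=1$,
$\Omega_\alpha=2^{(\alpha-1)/m}$, and consider the following system for
complex fields $\psi_1,\dots,\psi_m,\chi_+,\chi_-$:
\begin{equation}\label{ex}
\begin{aligned}
\psi_{\alpha,t}+\psi_{\alpha,x}&=i\Omega_\alpha\psi_\alpha,\\
\chi_{\pm,t}&=\frac i2\chi_\pm\pm\lambda(|\psi_1|^2-4)\chi_\pm
+i\lambda\Big(e^{\sum{\rm Re}\,\psi_\alpha}-1\Big).
\end{aligned}
\end{equation}
In real variables it has the form (\ref{syst}), (\ref{rev}) with
$R(\psi,\chi_+,\chi_-)=(\bar\psi,\bar\chi_-,\bar\chi_+)$. We choose the
carrier $k_0^\alpha=0$, $\omega_0^\alpha=\Omega_\alpha$.

The equations for $\psi$ are closed and linear, and $B$ is scalar on
these components. So the $\psi$-components of $V$ and $Y$ vanish. Hence,
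for every $M$ and $N$, the $\psi$-components of $\varphi_N$ at $t=0$ are
\begin{equation}\label{psi}
\psi_\alpha(x,0)=\sqrt2\,a_{0\alpha}(\epsilon x)\,
e^{iS^\alpha(\epsilon x,0)/\epsilon}.
\end{equation}

\head{Theorem 4.1}
{\it This carrier is Diophantine with exponent $m-1$. For all
$\lambda,\epsilon\in(0,1]$ and all small $\delta>0$ there are data
(\ref{data}), with $K=6$, such that every solution of (\ref{ex}),
(\ref{psi}), with arbitrary initial values of $\chi_\pm$, satisfies
\begin{equation}\label{low}
|\chi_+(0,0)|+|\chi_+(0,\pi/\epsilon)|\ \ge\
\lambda\exp\left(\frac{c\lambda}{\epsilon}
-C\delta^{-1/m}|\ln\delta|\right).
\end{equation}}

Proof.

I) The numbers $\Omega_\alpha$ form a basis of the ring
$\mathbb Z[2^{1/m}]$. For $0\ne j\in\mathbb Z^m$ the field norm of
$j\cdot\Omega$ is a non-zero integer, and its conjugates are $O(|j|)$. So
$|j\cdot\Omega|\ge c|j|^{1-m}$. The divisors
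$n\cdot\Omega\pm\Omega_\alpha$ and $n\cdot\Omega\pm1/2$ all have the form
$j\cdot\Omega/2$ with $|j|\le2|n|+2$. The vector $j$ vanishes only on the
kernels of $L_{\pm e_\alpha}$. This proves the first statement.

II) Let us find an exact resonance near the carrier. For large $Q$ the
pigeonhole principle gives $j\ne0$ with $|j|\le CQ$ and
$|j\cdot\Omega|\le CQ^{1-m}$. Define integer vectors $j^{(\alpha)}$ by
$j^{(\alpha)}\cdot\Omega=\Omega_\alpha\,(j\cdot\Omega)$. They are linearly
independent and satisfy the same two bounds, with $C$ doubled. We write
$e_1/2=\sum x_\alpha j^{(\alpha)}$ and put
$n=\sum[x_\alpha]j^{(\alpha)}$. Then
$$|n|\le CQ,\qquad |n\cdot\Omega-1/2|\le CQ^{1-m}.$$
By step I we also have $|n|\ge cQ$. So there is $\kappa\in\mathbb R^m$
with
\begin{equation}\label{res}
n\cdot(\Omega-\kappa)=1/2,\qquad|\kappa|\le CQ^{-m}.
\end{equation}
We choose $Q$ of order $\delta^{-1/m}$ so that $|\kappa|\le\delta$.

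III) We take $\delta s_0^\alpha=\kappa_\alpha X$ and
$\sqrt2\,a_{0\alpha}=r_\alpha(X)e^{i\phi_\alpha}$. Here $r_1=2-\cos X$,
$r_\alpha=1$ for $\alpha\ge2$, and the $\phi_\alpha$ are real constants.
On the line $x=0$ we have
$$\psi_\alpha=r_\alpha(\epsilon t)\,
e^{i\phi_\alpha+i(\Omega_\alpha-\kappa_\alpha)t}.$$
The function $\Lambda(T)=\int_{\pi/2}^T(r_1^2-4)\,dT'$ has a double zero
at $\pi/2$ and is positive at the other points of $[0,\pi]$. Integrating
the equation for $\chi_+$ we get
\begin{equation}\label{int}
\Big[e^{-it/2-\lambda\Lambda(\epsilon t)/\epsilon}\chi_+(0,t)
\Big]_0^{\pi/\epsilon}=i\lambda\,\Theta(\phi),
\end{equation}
$$\Theta(\phi)=\int_0^{\pi/\epsilon}
e^{-it/2-\lambda\Lambda(\epsilon t)/\epsilon}
\Big(e^{\sum{\rm Re}\,\psi_\alpha}-1\Big)\,dt .$$
By (\ref{res}), the $n$-th Fourier coefficient of $\Theta$ with respect
to $\phi$ equals
$$\int_0^{\pi/\epsilon}e^{-\lambda\Lambda(\epsilon t)/\epsilon}
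\prod_\alpha{\rm I}_{|n_\alpha|}\big(r_\alpha(\epsilon t)\big)\,dt,$$
where the ${\rm I}_p$ are the modified Bessel functions. The integrand is
positive. We have ${\rm I}_p(y)\ge2^{-p}/p!$ for $y\ge1$, and
$\lambda\Lambda/\epsilon\le C$ for $|t-\pi/(2\epsilon)|\le1$. So the
coefficient is at least $e^{-C|n|\ln|n|}$.

Hence $|\Theta(\phi)|\ge e^{-C|n|\ln|n|}$ for some $\phi$, and we fix this
$\phi$ in the data. Since $\Lambda(0)$ and $\Lambda(\pi)$ are positive and
$|n|\le C\delta^{-1/m}$, identity (\ref{int}) gives (\ref{low}).
\done{Theorem 4.1}

Let us put $\delta=\lambda$ and $T_*=\pi$. For
$\lambda\le c\,\epsilon^{m/(m+1)}$, Corollary 3.1 shows that the deformed
Whitham system describes the solutions of (\ref{ex}) up to
$t=\pi/\epsilon$. For small
$\lambda\ge C(\epsilon|\ln\epsilon|)^{m/(m+1)}$ the right-hand side of
(\ref{low}) tends to infinity as $\epsilon\to0$. Then no number of
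harmonics, no order of truncation and no preparation of $\chi_\pm$ keeps
the solution bounded. So the threshold $\epsilon^{m/(m+1)}$ is sharp up to
a logarithm.

Let us finally indicate the limits of these results. The sharpness refers
to the whole class (\ref{syst}), (\ref{rev}), and we do not claim it for
equation (\ref{KG}). The initial data must be analytic and prepared to
exponential accuracy, and the wave vectors must stay close to the
carrier. Additional mean fields, which are also left out of the almost
linear scheme of \cite{M2}, are excluded here by Definition 1.1.

\end{document}
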